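\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\cut}{cut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\title{Hereditary Failure of the van der Corput Property in Lacunary Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{ABSTRACT}\end{center}

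Bourgain showed that a set of recurrence need not be a van der Corput set. Farhangi conjectured that such examples, in their sharpest quantitative form, occur inside every set of nice recurrence. We prove this conjecture for every set of nice recurrence contained in $E-E$, where $E$ is a lacunary set. We also prove that every set of recurrence contained in $E-E$ has a subset which is a set of recurrence but not a van der Corput set. For general sets of nice recurrence the conjecture remains open.

\bigskip
\tableofcontents

\section{Introduction}\label{intro}

We write $\N=\{1,2,\dots\}$ and $\T=\R/\Z$. The Fourier coefficients of a Borel measure $\sigma$ on $\T$ are $\widehat\sigma(n)=\int e^{-2\pi int}\diff\sigma(t)$. A \emph{system} $(X,\mathcal A,\mu,T)$ is a probability space with an invertible measure preserving transformation.

\begin{definition}\label{defs}
Let $R\subseteq\N$ and $s\geq2$.
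\begin{enumerate}
\item $R$ is a set of recurrence if, for every system and every $A\in\mathcal A$ of positive measure, some $r\in R$ satisfies $\mu(A\cap T^{-r}A)>0$.
\item $R$ is a set of $s$-nice recurrence if it is infinite and, for every system and every $A\in\mathcal A$,
\[\limsup_{r\to\infty,\ r\in R}\mu(A\cap T^{-r}A)\geq\mu(A)^s.\]
\item $R$ is a van der Corput (vdC) set if every probability measure $\sigma$ on $\T$ with $\widehat\sigma=0$ on $R$ satisfies $\sigma(\{0\})=0$.
\end{enumerate}
\end{definition}

Kamae and Mend\`es France \cite{KM} proved that vdC sets are sets of recurrence. Ruzsa asked about the converse, and Bourgain \cite{Bou} disproved it. Answering a question of Bergelson and Lesigne \cite{BL}, Mountakis \cite{Mou} found a counterexample which is a set of strong recurrence, meaning that the upper limit in (2) is positive whenever $\mu(A)>0$. The exact trade-off between the two properties was then determined by Farhangi. For $s>2$, put
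\[\beta_s=\frac{s-2}{2s-2}.\]

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Far}}]\label{far}
Let $s>2$. If $R$ is a set of $s$-nice recurrence and $\sigma$ is a probability measure with $\widehat\sigma=0$ on $R$, then $\sigma(\{0\})\leq\beta_s$. Equality holds for some $R$ and $\sigma$.
\end{theorem}

Each of these examples is designed for the purpose, and one may wonder whether similar sets can be found inside any given set with good recurrence properties. Griesmer raised a problem of this hereditary kind for topological recurrence \cite[Conjecture 8.1]{Gri1}. For the vdC property, Farhangi proposed the following.

\begin{conjecture}[{\cite[Conjecture 5.1]{Far}}]\label{conj}
Every set $R\subseteq\N$ of $2$-nice recurrence has a family of subsets $(R_s)_{s>2}$ such that:
\begin{enumerate}
\item $R_s$ is a set of $s$-nice recurrence, but not of $t$-nice recurrence for any $2\leq t<s$;
\item there is a probability measure $\sigma_s$ with $\widehat{\sigma_s}=0$ on $R_s$ and $\sigma_s(\{0\})=\beta_s$;
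\item $R_s\subsetneq R_t$ whenever $2<t<s$.
\end{enumerate}
\end{conjecture}

Farhangi reports claimed proofs, which he has not fully verified, for suitable polynomial images of IP-sets, for sets arising from Hartman sequences, and for the set of \emph{all} positive differences of an increasing sequence. We consider \emph{arbitrary subsets} of the difference set of a lacunary sequence.

A finite or infinite set $E\subseteq\N$ is \emph{$Q$-lacunary} if $u\geq Qv$ for all $u>v$ in $E$, and it is \emph{lacunary} if this holds for some $Q>1$. Subsets of $E-E$ have served as a test case for other problems on recurrence. For instance, Katznelson's question is settled for them in \cite[Proposition 2.3]{Gri2}. Any countable graph can be placed on $E$ and so gives such a subset. In particular, these sets need not contain the usual sources of recurrence.

\begin{example}
On $E=\{10^n:n\in\N\}$, place vertex-disjoint finite triangle-free regular graphs $\Gamma_j$, of degree $k_j$ and least eigenvalue $-o(k_j)$. Let $R$ consist of the numbers $|u-v|$, where $uv$ is an edge. The average of $\cos2\pi(u-v)t$ over the edges of $\Gamma_j$ is at least $-o(1)$, uniformly in $t$, so $R$ is a set of $2$-nice recurrence by the spectral theorem. A solution of $x+y=z$ in $R$ would give a triangle. Hence $R$ contains neither an IP-set nor the positive differences of three integers.
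\end{example}

Our main result is the following.

\begin{theorem}\label{main}
Let $E\subseteq\N$ be lacunary. Then Conjecture \ref{conj} holds for every set of $2$-nice recurrence $R\subseteq E-E$.
\end{theorem}

For Bourgain's original separation, no quantitative assumption on $R$ is needed.

\begin{theorem}\label{second}
Let $E\subseteq\N$ be lacunary. Then every set of recurrence $R\subseteq E-E$ contains a set of recurrence which is not a vdC set.
\end{theorem}

We do not prove Conjecture \ref{conj} in full, and lacunarity is used in an essential way.

In both proofs, we view $R$ as a graph on $E$, label its vertices by random points of a discrete cube, and keep the edges whose labels are at one prescribed Hamming distance. This yields the measure $\sigma$, and the task is to show that recurrence survives. The difficulty is that the system and the set $A$ are chosen after the labels, and the graph may be very sparse and very irregular. Lemmas \ref{sampling} and \ref{ordering} deal with this. The use of a single Hamming distance, and the device that makes the sets $R_s$ nested, come from \cite{Far}. Joining finite pieces by a Riesz product and then adding an atom is the scheme of \cite{Bou,Mou}.

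Section \ref{tools} contains the analytic preliminaries. In Section \ref{global} we deduce Theorems \ref{main} and \ref{second} from two statements about finite sets, Theorems \ref{fin1} and \ref{fin2}. Their proofs occupy Section \ref{finite}.

\section{Tools from Harmonic Analysis}\label{tools}

We begin with a generalized Riesz product, which turns correlations of random variables into Fourier coefficients.

\begin{lemma}\label{riesz}
Let $U\subseteq\N$ and $N:U\to\{2,3,\dots\}$ satisfy
\begin{equation}\label{sep}
u>\sum_{v\in U,\ v<u}N(v)v\qquad\text{for every }u\in U.
\end{equation}
Let $(z_u)_{u\in U}$ be real random variables on one probability space, with $|z_u|\leq1-1/N(u)$. Then there is a probability measure $\tau$ on $\T$ with $\widehat\tau(u-v)=\Ex\, z_uz_v$ for all distinct $u,v\in U$.
\end{lemma}

\begin{proof}
By weak$^\ast$ compactness we may assume that $U$ is finite. By averaging, we may assume that the $z_u$ are constants. The Fej\'er kernel $F_N(t)=\sum_{|m|<N}(1-|m|/N)e^{2\pi imt}$ is non-negative. A suitable convex combination $P_u$ of $F_{N(u)}(t)$ and $F_{N(u)}(t+\frac12)$ is therefore non-negative, has degree less than $N(u)$, and satisfies $\widehat{P_u}(0)=1$ and $\widehat{P_u}(\pm1)=z_u$. Let $\tau$ have density $\prod_uP_u(ut)$.

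By \eqref{sep}, there is no non-trivial relation $\sum_um_uu=0$ with integers $|m_u|\leq N(u)$. So when the product is expanded, each of the frequencies $0$ and $u-v$ arises from just one term. Their coefficients are $1$ and $z_uz_v$.
\end{proof}

Condition \eqref{sep} holds with $N\equiv2$ whenever $U$ is $4$-lacunary. We will also use the following observation. If $\alpha>0$ and $\tau$ is a probability measure with $\widehat\tau=-\alpha$ on a set $R$, then the probability measure
\begin{equation}\label{atom}
\sigma=\frac{\tau+\alpha\delta_0}{1+\alpha}
\end{equation}
satisfies $\widehat\sigma=0$ on $R$ and $\sigma(\{0\})\geq\alpha/(1+\alpha)$.

Call $R\subseteq\N$ \emph{nice} if, for every system, every $A\in\mathcal A$ and every $\epsilon>0$, some $r\in R$ satisfies $\mu(A\cap T^{-r}A)\geq\mu(A)^2-\epsilon$. Sets of $2$-nice recurrence are nice, and nice sets are sets of recurrence. The next result is due to Farhangi and Rodr\'iguez Mart\'in. Its second part was obtained independently by Chapman \cite{Cha}.

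\begin{theorem}[{\cite[Theorem 2.2 and Section 3]{FR}}]\label{nice}
Let $R$ be nice. Then $\sup_{r\in R}\operatorname{Re}\widehat\tau(r)\geq0$ for every probability measure $\tau$ on $\T$. Moreover, if $R$ is a union of finitely many sets, then one of them is nice.
\end{theorem}

The second assertion also holds for vdC sets, as one sees by convolving measures. This lets us make $E$ as lacunary as we wish.

\begin{lemma}\label{thin}
Let $E$ be lacunary, let $R\subseteq(E-E)\cap\N$ and let $Q\geq2$. If $R$ is nice (respectively, a vdC set), then there is a $Q$-lacunary set $E'\subseteq E$ with $\min E'\geq Q$ such that $R\cap(E'-E')$ is nice (respectively, a vdC set).
\end{lemma}

\begin{proof}
Partition $E$ into sets $E_1,\dots,E_m$, each of which is either a singleton or a $Q$-lacunary set with least element at least $Q$. By Strzelecki's theorem \cite{Str}, every bounded function on $E$ extends to an almost periodic function on $\Z$. We use this as in \cite[Proposition 2.3]{Gri2}. There is a finite sum $\psi(n)=\sum_lc_le^{2\pi int_l}$ with $|\psi-k|<1/4$ on $E_k$ for every $k$. If $u$ and $v$ lie in different cells, then $|\psi(u)-\psi(v)|>1/2$. Hence, for some fixed $\delta>0$, one of the numbers $(u-v)t_l$ is at distance at least $\delta$ from $\Z$.

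Considering a small box under the torus rotation by $(t_l)_l$, we see that the differences between distinct cells do not form a set of recurrence. They are thus neither nice nor vdC. By partition regularity, some $R\cap(E_k-E_k)$ has the required property. This set is non-empty, so $E_k$ is not a singleton.
\end{proof}

Finally, we record two classical inequalities. The first is Borell's reverse hypercontractive inequality \cite{Bor}, in the two-function form of \cite{MORSS}. Let $0<\rho<1$. Let $x$ be uniform on $\{\pm1\}^d$, and let $z\in\{\pm1\}^d$ be independent of $x$, with independent coordinates of mean $\rho$. Then $\Ex\,F(x)G(xz)\geq\|F\|_{1-\rho}\|G\|_{1-\rho}$ for all $F,G\geq0$, where $xz$ is the coordinatewise product. In particular,
\begin{equation}\label{borell}
\Ex\,F(x)G(xz)\geq(\Ex F\cdot\Ex G)^{1/(1-\rho)}\qquad\text{for }F,G:\{\pm1\}^d\to[0,1].
\end{equation}
Replacing $G(y)$ by $G(-y)$ shows that \eqref{borell} also holds when the coordinates of $z$ have mean $-\rho$.

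The second is the contraction principle \cite[Theorem 4.12 and its proof]{LT}. Let $V$ be finite, let $\mathcal T\subseteq\R^V$ be bounded, and let $\varphi_u:\R\to\R$ be $1$-Lipschitz with $\varphi_u(0)=0$. For independent uniform signs $\varepsilon_u$,
\begin{equation}\label{contraction}
\Ex\sup_{t\in\mathcal T}\sum_{u\in V}\varepsilon_u\varphi_u(t_u)\leq\Ex\sup_{t\in\mathcal T}\sum_{u\in V}\varepsilon_ut_u.
\end{equation}

\section{Recurrent Subsets that are not van der Corput Sets}\label{global}

The subsets in Theorems \ref{main} and \ref{second} will be unions of finite sets of the following kind.

\begin{definition}
Let $0<\rho<1$ and $Q\geq4$. A non-empty finite set $D\subseteq\N$ is a $(\rho,Q)$-block if there are a finite $Q$-lacunary set $V$ with $\min V\geq Q$, an integer $d\geq1$ and a map $f:V\to\{\pm1\}^d$ such that every element of $D$ has the form $u-v$ with
\[u,v\in V\qquad\text{and}\qquad\langle f(u),f(v)\rangle=-\rho d.\]
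\end{definition}

In the next two theorems, $E$ is lacunary, $\rho\in(0,1)$ is rational, $\epsilon\in(0,1)$ and $Q\geq4$.

\begin{theorem}\label{fin1}
Every nice set $R\subseteq E-E$ contains a $(\rho,Q)$-block $D$ such that, for every system and every $A\in\mathcal A$,
\[\max_{r\in D}\mu(A\cap T^{-r}A)\geq\mu(A)^{2/(1-\rho)}-\epsilon.\]
\end{theorem}

\begin{theorem}\label{fin2}
Every vdC set $R\subseteq E-E$ contains a $(\rho,Q)$-block $D$ such that, for every system and every $A\in\mathcal A$ with $\mu(A)>\epsilon$, some $r\in D$ satisfies $\mu(A\cap T^{-r}A)>0$.
\end{theorem}

We postpone their proofs and show first how blocks are joined. A block cannot be dilated without leaving $R$, so the separation of scales has to come from the parameter $Q$.

\begin{proposition}\label{glue}
For $j\in\N$, let $0<\alpha_j<\rho_j<1$ and let $D_j$ be a $(\rho_j,Q_j)$-block, with data $V_j,d_j,f_j$. Suppose that each $Q_j$ is sufficiently large in terms of $\alpha_j/\rho_j$ and the choices made for smaller indices. Then $\max D_j<\min D_{j+1}$ for all $j$. Moreover, for every $\alpha\in(0,1)$ there is a probability measure $\sigma$ with
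\[\sigma(\{0\})\geq\frac{\alpha}{1+\alpha}\qquad\text{and}\qquad\widehat\sigma=0\ \text{ on }\bigcup_{j:\,\alpha_j\geq\alpha}D_j.\]
\end{proposition}

\begin{proof}
Take integers $N_j\geq2$ with $(1-1/N_j)^2\geq\alpha_j/\rho_j$. The conditions we impose are
\[Q_j\geq4N_j\qquad\text{and}\qquad Q_j>2\sum_{i<j}N_i\sum_{v\in V_i}v.\]
Since $D_j\subseteq[\min V_j,\max V_j]$, the first assertion follows. Put $U=\bigcup_jV_j$, and $N(u)=N_j$ for $u\in V_j$. For such $u$, the smaller elements of $V_j$ contribute at most $N_ju/(Q_j-1)\leq u/2$ to the sum in \eqref{sep}. The earlier sets $V_i$ contribute less than $Q_j/2\leq u/2$. Thus \eqref{sep} holds.

Choose independent uniform indices $k_j\in\{1,\dots,d_j\}$. For $u\in V_j$, let
\[z_u=\begin{cases}\sqrt{\alpha/\rho_j}\,\big(f_j(u)\big)_{k_j}&\text{if }\alpha_j\geq\alpha,\\0&\text{otherwise.}\end{cases}\]
Then $|z_u|\leq1-1/N_j$, so Lemma \ref{riesz} provides a measure $\tau$. If $\alpha_j\geq\alpha$ and $r=u-v\in D_j$ is written as in the definition of a block, then
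\[\widehat\tau(r)=\frac{\alpha}{\rho_j}\cdot\frac{\langle f_j(u),f_j(v)\rangle}{d_j}=-\alpha.\]
It remains to define $\sigma$ by \eqref{atom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\alpha_j)$ be a sequence of rationals in $(0,1)$ in which each such rational occurs infinitely often. Choose rationals $\rho_j\in(\alpha_j,1)$ with $\rho_j-\alpha_j\to0$. Apply Theorem \ref{fin1} repeatedly, with $\rho=\rho_j$, $\epsilon=2^{-j}$ and $Q=Q_j$ as large as Proposition \ref{glue} requires. This gives blocks $D_j\subseteq R$. For $s>2$, put
\[\alpha=1-\frac2s,\qquad R_s=\bigcup_{j:\,\alpha_j\geq\alpha}D_j.\]

There is a sequence of indices $j\to\infty$ along which $\alpha_j\geq\alpha$ and $\alpha_j\to\alpha$. Along it, $2/(1-\rho_j)\to s$ and $\min D_j\to\infty$. The estimate of Theorem \ref{fin1} now shows that $R_s$ is a set of $s$-nice recurrence.

Proposition \ref{glue} gives a probability measure $\sigma_s$ with $\widehat{\sigma_s}=0$ on $R_s$ and $\sigma_s(\{0\})\geq\alpha/(1+\alpha)=\beta_s$. By Theorem \ref{far}, equality holds. If $2<t<s$, then $\beta_t<\beta_s$, so the same theorem shows that $R_s$ is not a set of $t$-nice recurrence. Consequently it is not a set of $2$-nice recurrence either.

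Finally, let $2<t<s$. Clearly $R_s\subseteq R_t$. Some $j$ satisfies $1-2/t\leq\alpha_j<1-2/s$, and the blocks are disjoint and non-empty, so the inclusion is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
If $R$ is not a vdC set, we may take $R$ itself. Otherwise, fix $0<\alpha<\rho<1$ with $\rho$ rational. Apply Theorem \ref{fin2} repeatedly, with $\epsilon=2^{-j}$ and with $Q_j$ as in Proposition \ref{glue} for $\alpha_j=\alpha$ and $\rho_j=\rho$. The union of the resulting blocks is a set of recurrence contained in $R$. By Proposition \ref{glue}, it is not a vdC set.
\end{proof}

The proofs below rely on the labels of distinct vertices being independent. If $R$ consists of sums and differences of more than two elements of $E$, then the corresponding vertices are themselves sums, and their labels are dependent. Our argument therefore leaves the next case open.

\begin{question}
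Does Conjecture \ref{conj} hold for all sets of $2$-nice recurrence contained in $(E+E)-(E+E)$, where $E$ is lacunary?
\end{question}

\section{Two Finitistic Theorems}\label{finite}

Throughout this section, $\rho\in(0,1)$ is a fixed rational number, and
\[p=\frac1{1-\rho},\qquad c=4^{-p}.\]
Note that $p>1$ and $cp\leq1$. Averages over a finite set are taken with respect to the uniform measure, and $t^+=\max(t,0)$.

\subsection{A kernel on the cube}

We need a two-function version of the density Frankl--R\"odl theorem of Benabbas, Hatami and Magen. As in their proof (see \cite[Appendix A]{Far}), we compare a fixed Hamming distance with independent noise.

\begin{lemma}\label{kernel}
For every $\delta>0$ there are $d\in\N$, a set $H\subseteq\{\pm1\}^d$ and a symmetric function $\kappa:H\times H\to[0,|H|]$ of mean $1$ such that:
\begin{enumerate}
\item $\kappa(x,y)>0$ only if $\langle x,y\rangle=-\rho d$;
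\item $\Ex_{x,y\in H}F(x)\kappa(x,y)G(y)\geq c\,(\Ex F\cdot\Ex G)^p-\delta$ for all $F,G:H\to[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be large, with $k=(1+\rho)d/2$ an even integer. Let $H$ be the group of those $x\in\{\pm1\}^d$ with $\prod_ix_i=1$. Let $z$ be uniform among the vectors with exactly $k$ negative entries, let $m$ be its law on $H$, and put $\kappa(x,y)=|H|\,m(xy)$. Only (2) needs an argument.

Let $z'\in\{\pm1\}^d$ have independent coordinates of mean $-\rho$, and put $m'(h)=2\,\mathbb P(z'=h)$ for $h\in H$. Extending $F$ and $G$ by zero to the whole cube and using \eqref{borell}, we get
\[\Ex_{x\in H}\sum_{h\in H}m'(h)F(x)G(xh)\geq4\Big(\frac{\Ex_HF\cdot\Ex_HG}{4}\Big)^p\geq c\,(\Ex_HF\cdot\Ex_HG)^p.\]
By Parseval's identity and the Cauchy--Schwarz inequality, it suffices to show that the integrals of each character of $H$ against $m$ and $m'$ differ by at most $\delta$. Every character has the form $\chi_J(x)=\prod_{i\in J}x_i$ with $|J|\leq d/2$. Its integral against $m'$ is $(-\rho)^{|J|}+(-\rho)^{d-|J|}$.

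Fix $l$ with $2\rho^l+((1+\rho^2)/2)^l<\delta/2$. As $d\to\infty$, the joint law of any $2l$ coordinates of $z$ tends to that of $2l$ coordinates of $z'$. This settles the case $|J|\leq l$. If $|J|>l$, form $l$ disjoint pairs, each consisting of an element of $J$ and an element outside $J$. Interchanging the entries of $z$ in the first pair where they differ preserves the law of $z$ and changes the sign of $\chi_J(z)$. Hence
\[|\Ex\chi_J(z)|\leq\mathbb P(z\text{ is constant on each pair})=\Big(\frac{1+\rho^2}{2}\Big)^l+o(1).\]
The integral against $m'$ has modulus at most $2\rho^l$, so the claim holds for large $d$.
\end{proof}

\subsection{Two labelling lemmas}

A \emph{weighted graph} on a finite set $V$ is a symmetric function $\nu:V\times V\to[0,1]$ which vanishes on the diagonal and has sum $1$. We put
\[\Theta(\nu)=\sum_{u\in V}\Big(\sum_{v\in V}\nu(u,v)^2\Big)^{1/2}\leq1.\]
For a $k$-regular graph with equal weights, $\Theta(\nu)=k^{-1/2}$. For a finite set $H$ and $W:H\times H\to\R$, let
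\[\cut(W)=\max_{F,G:H\to[0,1]}\Ex_{x,y\in H}F(x)W(x,y)G(y).\]

The first lemma transfers every bilinear inequality on $H$ to $\nu$, with an error that does not involve $|V|$. It is a weighted relative of the sampling theorem for the cut norm of Alon, Fernandez de la Vega, Kannan and Karpinski \cite{AFKK}.

\begin{lemma}\label{sampling}
Let $\nu$ be a weighted graph on $V$ and let $H$ be a non-empty finite set. There is a map $f:V\to H$ such that, for all $W:H\times H\to\R$ and all $a\in[0,1]^V$,
\[\sum_{u,v}\nu(u,v)a_ua_vW(f(u),f(v))\leq\cut(W)+3|H|\,\|W\|_\infty\Theta(\nu).\]
\end{lemma}

\begin{proof}
Choose the values $f(u)$ independently and uniformly. For $w\in\R^V$, write $(Lw)_u=\sum_v\nu(u,v)w_v$. For $x\in H$, let $\xi^x_u=\one[f(u)=x]-1/|H|$, and define the non-negative random variables
\[X_x=\max_{w\in[-1,1]^V}\sum_u\xi_u^x\,(Lw)_u^+,\qquad Y_x=\sum_u|(L\xi^x)_u|.\]
For fixed $x$, the $\xi_u^x$ are independent, centered and bounded by $1$. So $\Ex Y_x\leq\Theta(\nu)$ by the Cauchy--Schwarz inequality. To estimate $X_x$, we symmetrize with independent uniform signs $\varepsilon_u$. We then apply \eqref{contraction}, conditionally on $f$, with $\varphi_u(t)=\one[f(u)=x]\,t^+$. This gives
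\begin{align*}
\Ex X_x&\leq2\,\Ex\max_w\sum_u\varepsilon_u\one[f(u)=x]\,(Lw)_u^+\leq2\,\Ex\max_w\sum_u\varepsilon_u(Lw)_u\\
&=2\sum_v\Ex\Big|\sum_u\varepsilon_u\nu(u,v)\Big|\leq2\Theta(\nu).
\end{align*}
We may therefore fix $f$ with $\sum_x(X_x+Y_x)\leq3|H|\Theta(\nu)$.

Let $W$ and $a$ be given. By homogeneity, assume that $\|W\|_\infty\leq1$. Put $w^x_v=W(x,f(v))a_v$. The sum to be estimated is
\begin{equation}\label{free}
\sum_ua_u(Lw^{f(u)})_u\leq\sum_x\sum_u\one[f(u)=x]\,(Lw^x)_u^+\leq\sum_u\Ex_{x\in H}(Lw^x)_u^++\sum_xX_x.
\end{equation}
Fix $u$, and put $d_u=\sum_v\nu(u,v)$ and $m_u(y)=\sum_v\nu(u,v)a_v\one[f(v)=y]$. Then
\[(Lw^x)_u=\sum_yW(x,y)m_u(y),\qquad0\leq m_u(y)\leq\frac{d_u}{|H|}+|(L\xi^y)_u|.\]
So we can write $m_u(y)=d_uG_u(y)/|H|+m_u'(y)$, with $0\leq G_u\leq1$ and $0\leq m'_u(y)\leq|(L\xi^y)_u|$. Taking $F$ to be the indicator of $\{x:\Ex_yW(x,y)G_u(y)>0\}$ in the definition of $\cut(W)$, we obtain
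\[\Ex_{x\in H}(Lw^x)_u^+\leq d_u\cut(W)+\sum_y|(L\xi^y)_u|.\]
Since $\sum_ud_u=1$, the right-hand side of \eqref{free} is at most $\cut(W)+\sum_x(X_x+Y_x)$.
\end{proof}

For Theorem \ref{fin2} we will only have weights on the vertices. The second lemma covers this situation. Ordering the vertices by weight and taking a union bound over initial segments is a device of Mohar and Wu \cite{MW}.

\begin{lemma}\label{ordering}
Let $0<\eta<1$. Let $K$ be a graph on a finite set $H$ whose independent sets have size at most $7^{-1/\eta}|H|$. Let $\Gamma$ be a graph on a finite set $V$, and let $w$ be a probability measure on $V$ giving mass at most $\eta/|H|$ to each independent set of $\Gamma$. For $f:V\to H$, let $\Gamma_f$ consist of those edges $uv$ of $\Gamma$ for which $f(u)f(v)$ is an edge of $K$. Then, for some $f$, every independent set $I$ of $\Gamma_f$ satisfies $w(I)\leq2\eta$.
\end{lemma}

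\begin{proof}
Write $[m]=\{1,\dots,m\}$, and identify $V$ with $[n]$ so that $w_1\geq\dots\geq w_n$. Choose the values of $f$ independently and uniformly. For $I\subseteq V$ and $v\in I$, let
\[S(I,v)=\{f(u):u\in I,\ u<v,\ uv\text{ is an edge of }\Gamma\}.\]
For $B\subseteq I$, let $\mathcal E(I,B)$ be the event that, for every $v\in B$, the label $f(v)$ belongs to $S(I,v)$ and has no $K$-neighbor in $S(I,v)$. The labels with these two properties form an independent set of $K$, which is determined by $f(1),\dots,f(v-1)$. Hence $\mathbb P(\mathcal E(I,B))\leq7^{-|B|/\eta}$. There are $3^m$ pairs $B\subseteq I\subseteq[m]$, and $\sum_{m\geq1}3^m7^{-m}<1$. So we can fix $f$ for which $\mathcal E(I,B)$ fails whenever $1\leq m\leq n$, $B\subseteq I\subseteq[m]$ and $|B|\geq\eta m$.

Let $I$ be independent in $\Gamma_f$, and put $B=\{v\in I:f(v)\in S(I,v)\}$. For each $m$, the event $\mathcal E(I\cap[m],B\cap[m])$ occurs, and so $|B\cap[m]|<\eta m$. With $w_{n+1}=0$, summation by parts gives
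\[w(B)=\sum_{m=1}^n(w_m-w_{m+1})\,|B\cap[m]|\leq\eta.\]
On $I\setminus B$, the map $f$ is a proper coloring of $\Gamma$ with $|H|$ colors. Thus $w(I\setminus B)\leq\eta$ as well.
\end{proof}

\subsection{Some weights on the edges}

To apply Lemma \ref{sampling}, we need weights which witness nice recurrence and for which $\Theta(\nu)$ is small. The next lemma shows that the first property forces the second. The Gaussian vectors in its proof are a weighted form of those used for large cuts in \cite{CKLMST}.

\begin{lemma}\label{weights}
Let $E'$ be $4$-lacunary, let $R'\subseteq E'-E'$ be nice, and let $\eta>0$. There is a weighted graph $\nu$ on a finite set $V\subseteq E'$ such that:
\begin{enumerate}
\item $|u-v|\in R'$ whenever $\nu(u,v)>0$;
\item $\sum_{u,v}\nu(u,v)\,\mu(T^{-u}A\cap T^{-v}A)\geq\mu(A)^2-\eta$ for every system and every $A\in\mathcal A$;
\item $\Theta(\nu)^2\leq40\eta$.
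\end{enumerate}
\end{lemma}

\begin{proof}
Some convex combination $P$ of the functions $\cos2\pi rt$, $r\in R'$, satisfies $P>-\eta$ on $\T$. Otherwise, the Hahn--Banach theorem would separate their convex hull from the open set $\{g:g>-\eta\}$ of real continuous functions. This would give a probability measure $\tau$ with $\operatorname{Re}\widehat\tau\leq-\eta$ on $R'$, contrary to Theorem \ref{nice}. Choosing one representation of each $r$ as a difference, we write
\[P(t)=\sum_{u,v\in V}\nu(u,v)\cos2\pi(u-v)t,\]
where $\nu$ is a weighted graph satisfying (1) and having no isolated vertices. The spectral measure of $\one_A$ has total mass at most $1$ and an atom of mass at least $\mu(A)^2$ at $0$. Since $P(0)=1$, integrating $P$ against this measure gives (2).

For (3), write $\Theta=\Theta(\nu)$, and let $b_u\in\R^V$ be the row $\nu(u,\cdot)$ divided by its Euclidean norm. Then $b_u(u)=0$ and $\sum_{u,v}\nu(u,v)b_u(v)=\Theta$. Let $(g_u)_{u\in V}$ be independent standard Gaussians, and put
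\[Z_u=g_u-\Theta\sum_vb_u(v)g_v.\]
Each $Z_u$ has variance $1+\Theta^2\leq2$. For $u\neq v$, the covariance $\gamma_{uv}$ of $Z_u$ and $Z_v$ satisfies
\[\gamma_{uv}\leq\Theta^2-\Theta\big(b_u(v)+b_v(u)\big).\]
The function $\sinh$ has derivative at least $1$, and $\sinh t\leq6t/5$ on $[0,1]$. Therefore
\[\sum_{u,v}\nu(u,v)\sinh\gamma_{uv}\leq\sinh(\Theta^2)-2\Theta^2\leq-\tfrac45\Theta^2.\]
Now apply Lemma \ref{riesz} with $N\equiv2$ and $z_u=\frac12\sin Z_u$. Since $\Ex\sin Z_u\sin Z_v=e^{-1-\Theta^2}\sinh\gamma_{uv}$, the resulting measure $\tau$ satisfies
\[-\eta\leq\int P\diff\tau=\frac{e^{-1-\Theta^2}}{4}\sum_{u,v}\nu(u,v)\sinh\gamma_{uv}\leq-\frac{\Theta^2}{5e^2}.\]
As $5e^2<40$, this proves (3).
\end{proof}

\subsection{The proofs of Theorems \ref{fin1} and \ref{fin2}}

\begin{proof}[Proof of Theorem \ref{fin1}]
Choose $m\in\N$ with $(c/2)^{1/m}\geq1-\epsilon/2$, and then $0<\delta<c/3$ with $(2\delta)^{1/m}\leq\epsilon/2$. Take $d$, $H$ and $\kappa$ from Lemma \ref{kernel}. Choose $0<\eta\leq\delta$ with $3|H|^2\sqrt{40\eta}\leq\delta$. Let $E'$ be given by Lemma \ref{thin}, let $V$ and $\nu$ be given by Lemma \ref{weights} for $R'=R\cap(E'-E')$, and let $f:V\to H$ be given by Lemma \ref{sampling}. Put
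\[\nu'(u,v)=\nu(u,v)\,\kappa(f(u),f(v)),\qquad D=\{|u-v|:\nu'(u,v)>0\}\subseteq R.\]
For kernels with $\|W\|_\infty\leq|H|$, the error term in Lemma \ref{sampling} is at most $\delta$. Taking $W=\kappa$ and $a\equiv1$, we find that $\nu'$ has total mass at most $1+\delta\leq2$.

We claim that every $a\in[0,1]^V$ satisfies
\begin{equation}\label{transfer}
\sum_{u,v}\nu'(u,v)a_ua_v\geq c\Big(\sum_{u,v}\nu(u,v)a_ua_v\Big)^p-2\delta.
\end{equation}
Let $q=\sum_{u,v}\nu(u,v)a_ua_v\in[0,1]$, let $\lambda=cpq^{p-1}\in[0,1]$, and let $W=\lambda-\kappa$. Then $\|W\|_\infty\leq|H|$. The concave function $t\mapsto\lambda t-ct^p$ attains its maximum on $[0,1]$ at $t=q$. So Lemma \ref{kernel} gives $\cut(W)\leq\lambda q-cq^p+\delta$. By Lemma \ref{sampling},
\[\lambda q-\sum_{u,v}\nu'(u,v)a_ua_v\leq\lambda q-cq^p+2\delta,\]
which is \eqref{transfer}. The case $a\equiv1$ shows that $D$ is non-empty. By part (1) of Lemma \ref{kernel}, $D$ is a $(\rho,Q)$-block.

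Now take a system and a set $A$, and write $M(A)=\max_{r\in D}\mu(A\cap T^{-r}A)$. Apply \eqref{transfer} to $a_u=\one_A(T^ux)$ and integrate over $x$. We use Jensen's inequality, part (2) of Lemma \ref{weights}, and the fact that $t\mapsto ct^p$ is increasing and $1$-Lipschitz on $[0,1]$. The result is
\[2M(A)\geq c\,\mu(A)^{2p}-\eta-2\delta\geq c\,\mu(A)^{2p}-4\delta.\]
To remove the constant, we pass to a Cartesian power, following Forrest \cite{For} (see also \cite{Far}). The last inequality holds for the set $A^m$ in the $m$-fold product system, and $M(A^m)=M(A)^m$. Since $t\mapsto t^{1/m}$ is subadditive,
\[M(A)\geq(c/2)^{1/m}\mu(A)^{2p}-(2\delta)^{1/m}\geq\mu(A)^{2p}-\epsilon.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin2}]
Put $\eta=\epsilon/2$, and take $d$, $H$ and $\kappa$ from Lemma \ref{kernel} with $\delta=c\,7^{-2p/\eta}$. Let $K$ be the graph on $H$ in which $x$ and $y$ are adjacent when $\kappa(x,y)>0$. By part (2) of that lemma, its independent sets have size at most $7^{-1/\eta}|H|$. Let $E'$ be given by Lemma \ref{thin}, so that $R'=R\cap(E'-E')$ is a vdC set. Let $\Gamma$ be the graph on $E'$ in which $u$ and $v$ are adjacent when $|u-v|\in R'$. Put $\gamma=\eta/|H|$.

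We claim that some finite set $V\subseteq E'$ carries a probability measure $w$ giving mass at most $\gamma$ to every independent set. Suppose not. By the minimax theorem, each finite $V\subseteq E'$ then has a random independent subset $I$ with $\mathbb P(u\in I)\geq\gamma$ for all $u\in V$. Deleting vertices from $I$ at random, we may arrange that all these probabilities equal $\gamma$. The variables $z_u=\frac12(\one[u\in I]-\gamma)$ satisfy $|z_u|\leq\frac12$, and $\Ex\,z_uz_v=-\gamma^2/4$ on every edge. Apply Lemma \ref{riesz} with $N\equiv2$, let $V$ increase to $E'$, and take a weak$^\ast$ limit point. We obtain a probability measure $\tau$ with $\widehat\tau=-\gamma^2/4$ on $R'$. In view of \eqref{atom}, this contradicts the vdC property of $R'$, and the claim follows.

Take $f:V\to H$ from Lemma \ref{ordering}, applied to the subgraph of $\Gamma$ induced on $V$. Let $D\subseteq R$ be the set of numbers $|u-v|$, where $uv$ is an edge of $\Gamma_f$. Since $2\eta<1$, the set $V$ is not independent in $\Gamma_f$. So $D$ is non-empty, and it is a $(\rho,Q)$-block.

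Suppose that $\mu(A\cap T^{-r}A)=0$ for every $r\in D$. Then, for almost every $x$, the set $I_x=\{u\in V:T^ux\in A\}$ is independent in $\Gamma_f$. Hence
\[\mu(A)=\int w(I_x)\diff\mu(x)\leq2\eta=\epsilon.\qedhere\]
\end{proof}

\end{document}
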